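\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\fp}{\mathfrak{p}}
\newcommand*{\BK}{B_{\K}}
\DeclareMathOperator{\pic}{Pic}

\title{Norms and conics: a short proof of the density theorem for non-trivial specializations of ideal classes}
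\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}\textit{Keywords:} Picard group, hyperelliptic curve, norm of an ideal, conic, density on $\cS$-integers\end{small}

\begin{small}\textit{MSC classes:} 11R29, 14H25 (Primary); 11D09, 11R45 (Secondary)\end{small}

\paragraph{Abstract} Dallaporta proved that an ideal class on an odd degree hyperelliptic curve, if it is not a square on the generic fibre, specializes non-trivially at a set of $\cS$-integers of density $1$. We give a short proof, in which Genus Theory and $2$-descent are replaced by the study of one norm equation. The proof also shows that the set $\cS$ can be arbitrary, and that the specializations stay non-trivial in the maximal order.

\section{Introduction}

One of the oldest ways of showing that an ideal of a quadratic field is not principal is to check that no element has the right norm. In this note we apply this test to a family of ideals.

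Let $\K$ be a number field, let $\cS$ be a finite set of nonzero prime ideals of $\OO_{\K}$, and let $R := \OO_{\K,\cS}$ be the ring of $\cS$-integers. Given $f \in R[X]$ of odd degree and without multiple roots, we set
$$B := R[X,Y]/\langle Y^2-f(X)\rangle \qquad \text{and} \qquad \BK := \K[X,Y]/\langle Y^2-f(X)\rangle.$$
For $n \in R$, the substitution $X=n$ sends a class $I \in \pic(B)$ to a class $I_n$ in the Picard group of $R[Y]/\langle Y^2-f(n)\rangle$. When $f(n)$ is not a square in $\K$, this ring is contained in the integral closure $\OO_n$ of $R$ in $\K(\sqrt{f(n)})$. The following problem originates in work of Agboola and Pappas \cite{AP}; for $\cS = \varnothing$ and $f$ monic, it is \cite[Question~1.3]{Dal}.

\begin{quest} \label{quest}
If $I$ is non-trivial, is some $I_n$ non-trivial? Does some $I_n$ even have non-trivial image in $\pic(\OO_n)$?
\end{quest}

For monic $f$, the known answers include the following:
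\begin{itemize}
\item over $\Q$, Soleng \cite{Sol} treated classes of infinite order on elliptic curves, and Gillibert and Levin \cite{GL} treated torsion classes, with the bad primes inverted;
\item over $\Q$ again, Gillibert \cite{Gil} answered the first question using negative values of $f$, and the second one for classes of infinite order when $f$ has no irreducible factor of degree larger than $3$;
\item over any number field, Dallaporta \cite[Theorem~1.4]{Dal} showed that $I_n$ is non-trivial for a set of $n$ of density $1$, provided that $R$ is a PID and that $I$ is not a square in $\pic(\BK)$.
\end{itemize}

We give a simpler proof of this last result, in a stronger form. The word \emph{density} has the same axiomatic meaning as in \cite{Dal}; see Definition~\ref{defidensity}.

\begin{theo} \label{main}
Let $\K$, $\cS$ and $f$ be as above, and let $I \in \pic(B)$ be a class whose image in $\pic(\BK)$ is not a square. There is a set $\cT \subseteq R$, of density $0$ for every density on $R$, such that for all $n \in R \setminus \cT$, the element $f(n)$ is not a square in $\K$ and $I_n$ has non-trivial image in $\pic(\OO_n)$.

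In particular, the set of $n \in R$ for which $I_n$ is non-trivial is infinite, and has density $1$ for every density on $R$.
\end{theo}

The proof is organized around the equation
\begin{equation} \label{conic}
u^2 - f v^2 = \varepsilon a w^2,
\end{equation}
where the polynomial $a$ is the norm of $I$ and $\varepsilon$ is a nonzero constant. If $\varepsilon a$ is a square modulo $f$, a dimension count solves \eqref{conic} in polynomials, and the solution provides a square root of $I$ over $\K$ (Proposition~\ref{half}). If it is not, congruences prevent \eqref{conic} from having a solution at $X=n$, for almost all $n$ (Proposition~\ref{sieve}). But a generator of $I_n$ would give such a solution, with $\varepsilon$ in a fixed finite set.

Apart from basic facts on Dedekind domains and $p$-adic numbers, we use two classical theorems: the group of $\cS$-units of a number field is finitely generated, and the zeta function of a number field has a simple pole at $s=1$ \cite[Chapters~V and~VIII]{Lang}. We do not need the correspondence between quadratic forms and ideals, Seshadri's theorem, the composition law, the genus homomorphism, Schaefer's theorems on $2$-descent or Chebotarev's theorem, all of which enter the proof in \cite{Dal}.

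The ingredients have the following sources. From \cite{Dal} we keep the idea of testing $\varepsilon a$ at the roots of $f$, for $\varepsilon$ ranging over units modulo squares, and of concluding by a sieve. The statement of Proposition~\ref{half} is a known form of the injectivity of the $2$-descent map \cite{Sch,Dal}. The linear system in its proof is the one used by Stoll to halve points on Jacobians \cite[\S 5]{Sto}; van Hoeij and Cremona \cite{HC} solve conics by the same method. Proposition~\ref{sieve} is a qualitative variant of Serre's theorem on conics in families \cite{Ser}, and rests on the same local obstruction; see also \cite{DLS,LS}. Our contribution is to pass directly from ideal classes to \eqref{conic}, which both shortens the proof and reaches the maximal order. Both propositions are proved in full.

\paragraph{Notations.} A bar denotes the conjugation $Y \mapsto -Y$, or $\sqrt{f(n)} \mapsto -\sqrt{f(n)}$. We write $\nu_p$ for the valuation on $\Q_p$, and $N\fp$ for the absolute norm of a prime ideal $\fp$. The zero polynomial has degree $-\infty$.

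\section{Norms and square ideal classes over $\K[X]$}

In this Section, $\K$ may be any field of characteristic different from $2$, and $f \in \K[X]$ is square-free of odd degree. The ring $\BK = \K[X] \oplus \K[X]Y$ is the integral closure of $\K[X]$ in $\K(X)(\sqrt{f})$. It is therefore a Dedekind domain, and each of its ideal classes contains an integral ideal coprime to $f$.

We recall the standard properties of the relative norm (see \cite[Chapter~I, \S 7]{Lang}). The norm of a nonzero ideal $J \subseteq \BK$ is an ideal of $\K[X]$, and any generator $a$ of it satisfies
\begin{equation} \label{norm}
J\overline{J} = a\BK \qquad \text{and} \qquad \dim_{\K}(\BK/J) = \deg(a).
\end{equation}
If $J$ is coprime to $f$, then so is $\overline{J}$, and hence so is $a$.

\begin{prop} \label{half}
Let $J \subseteq \BK$ be an ideal coprime to $f$, and let $a$ be any generator of its norm. If $a$ is a square modulo $f$, then the class of $J$ is a square in $\pic(\BK)$.
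\end{prop}

\begin{proof}
Write $a \equiv s^2 \pmod f$ with $s \in \K[X]$, and set $\alpha := \deg(a)$ and $d := \deg(f)$. Let $V$ be the $\K$-vector space of triples $(u,v,w) \in \K[X]^3$ such that
$$\deg(u) < \frac{\alpha+d}{2}, \qquad \deg(v) < \frac{\alpha}{2}, \qquad \deg(w) < \frac{d}{2}.$$
Since $d$ is odd, exactly two of the integers $\alpha+d$, $\alpha$, $d$ are odd, so that
$$\dim V = \left\lceil \frac{\alpha+d}{2} \right\rceil + \left\lceil \frac{\alpha}{2} \right\rceil + \left\lceil \frac{d}{2} \right\rceil = \alpha+d+1.$$
The target of the linear map
$$V \longrightarrow \BK/J \times \K[X]/\langle f \rangle, \qquad (u,v,w) \longmapsto (u+vY,\ u-sw)$$
has dimension $\alpha+d$. Hence its kernel contains a nonzero triple $(u,v,w)$. Set $z := u+vY \in J$, and consider the polynomial
$$z\overline{z} - aw^2 = u^2 - fv^2 - aw^2.$$
It is divisible by $a$ because $z\overline{z} \in J\overline{J} = a\BK$, and by $f$ because $u^2 \equiv aw^2 \pmod f$. It is thus a multiple of $af$ of degree less than $\alpha+d$, so it vanishes. We obtain $z\overline{z} = aw^2$. As $z$ and $w$ are not both zero, neither of them is.

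Now let $H := z\BK + wJ$. Then
$$wJ\overline{H} = w\overline{z}J + aw^2\BK = \overline{z}\,(wJ + z\BK) = \overline{z}H.$$
Multiplying by $H$, and using that $H\overline{H}$ is principal, we see that $J$ and $H^2$ have the same class.
\end{proof}

\begin{rem}
This also recovers the comparison between the genus map $\Psi$ and $2$-descent stated in \cite[Theorem~1.1]{Dal}, which we shall not need. A form $[a,2b,c]$ with $b^2-ac=f$ and $\gcd(a,f)=1$ corresponds to the ideal $J = \langle a, Y-b \rangle$. We have $J\overline{J} = a\langle a, Y-b, Y+b, c\rangle = a\BK$, since the ideal in brackets contains $a$ and $f$. The value of $\Psi$ on this form is the class of $a^{-1}$ in $(\K[X]/\langle f \rangle)^{\times}$ modulo constants and squares, so Proposition~\ref{half} says that $\Psi$ is injective on classes modulo squares. The value of the $2$-descent map is by definition $\prod_i (x_i-X)$, where the $x_i$ are the roots of $a$. This is a constant multiple of $a$, so the two maps agree modulo constants and squares.
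\end{rem}

\section{Non-trivial specializations}

We return to the setting of the Introduction, where $\K$ is a number field and $R = \OO_{\K,\cS}$.

\subsection{Density of soluble conics in a family}

\begin{defi}[{\cite[\S 4.3]{Dal}}] \label{defidensity}
A \emph{density} on $R$ is a function $\delta$ from the subsets of $R$ to $[0,1]$ which is non-decreasing, finitely subadditive and invariant under translations, and which satisfies $\delta(\mathfrak{a}) = 1/\lvert R/\mathfrak{a} \rvert$ for every nonzero ideal $\mathfrak{a}$, including $\mathfrak{a} = R$.
\end{defi}

The primes with which we sieve are supplied by the following classical fact.

\begin{lem} \label{primes}
Let $F$ be a number field and let $\beta \in F$ be a non-square. Let $\cP$ be the set of prime numbers $p$ such that some embedding $F \hookrightarrow \Q_p$ sends $\beta$ to a non-square. Then $\sum_{p \in \cP} 1/p$ diverges.
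\end{lem}

\begin{proof}
Let $E := F(\sqrt{\beta})$, and let $\fp$ be a prime of $F$ above $p$ which does not split in $E$, so that $\beta$ is not a square in the completion $F_{\fp}$. Unless $\fp$ is one of the finitely many primes ramified over $\Q$, either $N\fp \geq p^2$, or $F_{\fp} = \Q_p$ and $p \in \cP$. Moreover, at most $[F:\Q]$ primes lie above each $p$. If $\sum_{p \in \cP} 1/p$ were finite, we would therefore have $c := \prod_{\fp \text{ non-split}} (1-N\fp^{-1}) > 0$, and for all real $s>1$,
$$\zeta_E(s) \geq \prod_{\fp \text{ split}} (1-N\fp^{-s})^{-2} \geq c^2 \zeta_F(s)^2.$$
This is impossible, since $\zeta_E$ and $\zeta_F$ both have a simple pole at $s=1$.
\end{proof}

\begin{prop} \label{sieve}
Let $h \in \K[X]$ be a polynomial which is not a square modulo $f$. Then the set
$$\cT(h) := \left\{ n \in R \;\middle|\; u^2 - f(n)v^2 = h(n)w^2 \text{ has a nonzero solution } (u,v,w) \in \K^3 \right\}$$
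satisfies $\delta(\cT(h)) = 0$ for every density $\delta$.
\end{prop}

\begin{proof}
Since $\K[X]/\langle f \rangle$ is a product of fields, $f$ has a root $\rho$ such that $\beta := h(\rho)$ is not a square in $F := \K(\rho)$. Write $f = (X-\rho)g$ with $g \in F[X]$. Both $g(\rho)$ and $h(\rho)$ are nonzero.

Take $\cP$ as in Lemma~\ref{primes}, and fix for each $p \in \cP$ an embedding $F \hookrightarrow \Q_p$ sending $\beta$ to a non-square. After removing finitely many primes from $\cP$, we may assume that each $p \in \cP$ is odd, that $\Z_p$ contains $R$, $\rho$ and the coefficients of $g$ and $h$, and that $g(\rho), h(\rho) \in \Z_p^{\times}$. By Hensel's Lemma, $h(\rho)$ is not a square modulo $p$.

We claim that if $n \in R$ satisfies $\nu_p(n-\rho) = 1$ for some $p \in \cP$, then $n \notin \cT(h)$. Indeed, $g(n) \equiv g(\rho)$ and $h(n) \equiv h(\rho) \pmod p$, so $\nu_p(f(n)) = 1$ and $h(n)$ is not a square modulo $p$. A nonzero solution could be rescaled so that $u,v,w$ lie in $\Z_p$ and are not all divisible by $p$. But $u^2 \equiv h(n)w^2 \pmod p$ forces $p$ to divide $w$ and $u$. Then $p^2$ divides $f(n)v^2$, so $p$ divides $v$ as well. This proves the claim.

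Thus $\cT(h)$ avoids $p-1$ of the $p^2$ classes of $\Z_p/p^2\Z_p$, for each $p \in \cP$. Let $\cP_0 \subset \cP$ be finite. The ring homomorphism $R \to \prod_{p \in \cP_0} \Z_p/p^2\Z_p$ is onto, because its restriction to $\Z$ is. Its kernel is therefore an ideal of index $\prod_{p \in \cP_0} p^2$, and $\cT(h)$ is covered by $\prod_{p \in \cP_0} (p^2-p+1)$ cosets of this ideal. By Definition~\ref{defidensity},
$$\delta(\cT(h)) \leq \prod_{p \in \cP_0} \left(1 - \frac{p-1}{p^2}\right) \leq \exp\left(-\sum_{p \in \cP_0} \frac{1}{2p}\right).$$
By Lemma~\ref{primes}, the right hand side tends to $0$ as $\cP_0$ exhausts $\cP$.
\end{proof}

\subsection{A trivial specialization gives a point on a conic}

\begin{proof}[Proof of Theorem~\ref{main}]
Represent the given class by an invertible fractional ideal of the domain $B$, still denoted by $I$. Multiplying $I$ by an element of the fraction field, we may assume that $J := I\BK$ is integral and coprime to $f$. Let $a \in R[X]$ generate the norm of $J$. The ring $\BK$ is the union of the rings $B[1/m]$ over the integers $m \geq 1$, and $I$ is finitely generated. So, after multiplying $I$ by a positive integer, which does not change $J$, we have $I \subseteq B$. For the same reason, the equality $J\overline{J} = a\BK$ gives an integer $m \geq 1$ such that
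\begin{equation} \label{spread}
I\,\overline{I}\,B[1/m] = a\,B[1/m].
\end{equation}

The group $R[1/m]^{\times}$ is finitely generated, so it has a finite set $U$ of representatives modulo squares. For $\varepsilon \in U$, the polynomial $\varepsilon a$ generates the norm of $J$. As the class of $J$ is not a square, Proposition~\ref{half} shows that $\varepsilon a$ is not a square modulo $f$. By Proposition~\ref{sieve}, the set
$$\cT := \bigcup_{\varepsilon \in U} \cT(\varepsilon a)$$
has density $0$.

Let $n \in R \setminus \cT$. Then $f(n)$ is not a square in $\K$ and $a(n) \neq 0$, since otherwise our equations would have the solution $(\sqrt{f(n)},1,0)$ or $(0,0,1)$. Let $\varphi \colon B \to \OO_n$ be the $R$-algebra homomorphism given by $X \mapsto n$ and $Y \mapsto \sqrt{f(n)}$; it commutes with conjugation. The image of $I_n$ in $\pic(\OO_n)$ is the class of the module $I \otimes_B \OO_n$, which surjects onto the ideal $\varphi(I)\OO_n$.

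Suppose that this class is trivial. Then $\varphi(I)\OO_n$ is generated by a single element $z = u + v\sqrt{f(n)}$, with $u,v \in \K$. Applying $\varphi$ to \eqref{spread}, we get
$$z\overline{z}\,\OO_n[1/m] = a(n)\,\OO_n[1/m].$$
Hence $z\overline{z}/a(n)$ and its inverse both lie in $\K \cap \OO_n[1/m] = R[1/m]$. We can therefore write $z\overline{z}/a(n) = \varepsilon w^2$ with $\varepsilon \in U$ and $w \in \K^{\times}$, that is,
$$u^2 - f(n)v^2 = \varepsilon a(n) w^2.$$
This contradicts $n \notin \cT$, and the first assertion is proved.

It follows that $I_n$ itself is non-trivial for all $n \notin \cT$. Every subset of $R$ containing $R \setminus \cT$ has density at least $\delta(R) - \delta(\cT) = 1$. Such a subset is infinite: finite sets have density $0$, because $R$ has ideals of arbitrarily large finite index.
\end{proof}

\begin{ex}
Following \cite[Example~4.1]{Dal}, take $R = \Z$, $f = X^3-X+9$ and $I = \langle X, Y-3 \rangle$. Here $I\overline{I} = XB$, so we can choose $a = X$, $m=1$ and $U = \{\pm 1\}$. The polynomial $f$ has a simple root modulo $5$ which lifts to a root $\rho \equiv 12 \pmod{25}$ in $\Z_5$, and neither $\rho$ nor $-\rho$ is a square modulo $5$. By the proofs above, $I_n$ is non-trivial in the class group of $\Q(\sqrt{f(n)})$ whenever $n \equiv 2, 7, 17$ or $22 \pmod{25}$. The class $n \equiv 12 \pmod{25}$ cannot be added to this list, since $f(12) = 5^2 \cdot 69$ and $\Q(\sqrt{69})$ has class number $1$.
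\end{ex}

\end{document}
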